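# How many matrix levels does Arveson's classification need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson classified reduced operator systems in matrix algebras up to complete order isomorphism. We determine, up to a constant factor, how many matrix levels this classification needs. If the irreducible summands have size at most $n$ and are separated from one another at level $p$, the answer is of order $p+\sqrt n$. In particular, every unital $\lfloor 12\sqrt n\rfloor$-order isomorphism between irreducible operator systems in $M_n$ is a unitary conjugation, and the order $\sqrt n$ is optimal. It was previously known that $n$ levels suffice and that two do not.

## 1. Introduction

All Hilbert spaces are finite dimensional. A *$k$-order isomorphism* of operator systems is a unital linear bijection $\varphi$ such that $\varphi$ and $\varphi^{-1}$ are $k$-positive.

Let $Z$ be a finite dimensional $*$-vector space with a unit. A *block* of size $\dim H$ is a unital $*$-preserving linear map $Z\to B(H)$ with irreducible range. For a sequence of blocks $\mathbf\Gamma=(\Gamma_1,\dots,\Gamma_N)$, put $\mathbf\Gamma(z)=\bigoplus_j\Gamma_j(z)$ and $S_{\mathbf\Gamma}=\mathbf\Gamma(Z)$. Maps are applied to matrices entrywise.

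Say that $\Gamma_j$ is *separated at level $p$* if some self-adjoint $x\in M_p(Z)$ satisfies
$$\Gamma_j(x)\not\ge0,\qquad \Gamma_i(x)\ge0\quad(i\ne j).$$
Call $\mathbf\Gamma$ a *parameterizing sequence* if it is injective and all its blocks are separated at some level. Let $p(\mathbf\Gamma)$ be the least such level.

These are the sequences satisfying conditions (i)–(iii) of [A2]. Indeed, if $z\in M_r(Z)$ satisfies Arveson's inequality $\|\Gamma_j(z)\|>\max_{i\neq j}\|\Gamma_i(z)\|$, then $\left(\begin{smallmatrix}\lambda&z\\ z^*&\lambda\end{smallmatrix}\right)$ separates $\Gamma_j$ for a suitable scalar $\lambda$. Conversely, if $x$ separates $\Gamma_j$, then $z=\lambda-x$ satisfies that inequality for large $\lambda$. Compressing $x$ by a scalar matrix shows that $p(\mathbf\Gamma)$ is at most the largest block size. If $N=1$, then $p(\mathbf\Gamma)=1$.

### Previous results

Arveson [A2, Theorems 1.2 and 1.3] proved that the reduced operator systems in matrix algebras are, up to isomorphism, the systems $S_{\mathbf\Gamma}$ given by parameterizing sequences. Two of them are completely order isomorphic exactly when the sequences are *equivalent*: they differ by a unital $*$-automorphism of $Z$, a permutation, and unitary conjugations. The corresponding uniqueness theorem for linear matrix inequalities is due to Helton, Klep and McCullough [HKM] and Zalar [Z]. Davidson and Passer [DP] extended uniqueness to fully compressed separable operator systems. These theorems assume agreement at all matrix levels.

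For blocks of size at most $n$, level $n$ suffices, because $n$-positive maps into $M_n$ are completely positive [C]. See Kiri [Ki] for subhomogeneous operator systems. The same level appears in Arveson's criterion for unitary similarity ([A1]; see [F]): an irreducible $A\in M_n$ is determined by the norms $\|X_0\otimes 1+X_1\otimes A\|$ with $X_0,X_1\in M_n$. In the other direction, Ueda [U, Appendix A] recently showed that this criterion fails for $2$-order isomorphisms. I know of no earlier sublinear upper bound, even for a single irreducible matrix.

### New results

**Theorem A.** *Let $\mathbf\Gamma$ and $\tilde{\mathbf\Gamma}$ be sequences of blocks of size at most $n$, let $p\geq1$, and put*
$$k=p-1+\lfloor12\sqrt n\rfloor .$$

1. *Suppose that $\mathbf\Gamma(x)\ge0\iff\tilde{\mathbf\Gamma}(x)\ge0$ for self-adjoint $x\in M_k(Z)$. Then every block of $\mathbf\Gamma$ that is separated at level $p$ is unitarily equivalent to a block of $\tilde{\mathbf\Gamma}$.*
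2. *Suppose that $\mathbf\Gamma$ and $\tilde{\mathbf\Gamma}$ are parameterizing sequences of the same length and that $p(\mathbf\Gamma)\le p$. Then every $k$-order isomorphism $S_{\mathbf\Gamma}\to S_{\tilde{\mathbf\Gamma}}$ is implemented by a permutation of the blocks and unitary conjugations. In particular, the systems are $k$-order isomorphic if and only if the sequences are equivalent.*

The level depends neither on $\dim Z$ nor on the number of blocks. The constant $12$ has not been optimized.

Let $\kappa(n,p)$ be the least $k$ for which the last sentence of Theorem A holds for all such pairs of sequences.

**Theorem B.** *For $1\le p\le n$,*
$$\max\{p,\lfloor\sqrt{n+1}\rfloor\}\ \le\ \kappa(n,p)\ \le\ p-1+12\sqrt n .$$
*Moreover, for $m\ge2$ and $3\le d\le m^2$, there are uncountably many irreducible $d$-dimensional operator systems in $M_{m^2-1}$ that are mutually $(m-1)$-order isomorphic, no two of which are completely order isomorphic.*

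For a tuple $A$ in $M_n$, let $W_k(A)$ be the set of its images under unital completely positive maps into $M_k$. For a self-adjoint tuple, let $\mathcal D_A(k)$ be the set of self-adjoint $k\times k$ tuples $X$ with $1+\sum X_i\otimes A_i\ge0$.

**Corollary C.** *Let $k=\lfloor12\sqrt n\rfloor$.*

1. *Let $A,B\in M_n^g$ with $A$ irreducible. Suppose that $W_k(A)=W_k(B)$, or that*
$$\Big\|X_0\otimes1+\sum X_i\otimes A_i\Big\|=\Big\|X_0\otimes1+\sum X_i\otimes B_i\Big\|\qquad(X_0,\dots,X_g\in M_k).$$
*Then $A$ and $B$ are unitarily equivalent.*
2. *Irreducible self-adjoint $g$-tuples $A,B$ of size at most $n$ with $\mathcal D_A(k)=\mathcal D_B(k)$ are unitarily equivalent.*

*In each statement the order $\sqrt n$ is optimal.*

Theorem A follows from a result about kernels. Call an operator system $S$ on $H=\bigoplus_l H_l$ *multiplicity free* if $C^*(S)=\bigoplus_l B(H_l)$.

**Theorem D.** *Let $S$ be multiplicity free with $\dim H_l\le n$ for all $l$, and let $R$ be a sum of some of the $H_l$. Suppose that $X_0\in M_p(S)$ is positive and $0\ne\ker X_0\subseteq R^p$. Put $k=p-1+\lfloor12\sqrt n\rfloor$. Then some positive $X\in M_k(S)$ has a one-dimensional kernel contained in $R^k$.*

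The existence of one-dimensional kernels at large levels is the quantum Kippenhahn theorem of Klep and Volčič [KV] and Helton, Klep and Volčič [HKV]; see also [Kr]. What is new in Theorem D is the bound, whose order is again optimal.

### Method

Section 2 reduces the kernel to dimension at most $\sqrt n$ in each summand by adding one row and column at a time. This is in the spirit of Davidson and Kennedy's dilation of pure matrix states [DK]. Sections 3–5 split the remaining kernel in one step, using a generic $q\times q$ matrix over $S$ for a prime $q$ of order $\sqrt n$.

We realize the generic matrix in a division algebra over a Laurent series field, a device of Amitsur [Am]; compare [IQS]. Primality is used through the Chebotarev–Tao uncertainty principle [Ta] and the incompressibility of Severi–Brauer varieties [Mer]. We also use Nagura's theorem [N] that $(x,6x/5)$ contains a prime whenever $x\ge25$.

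Throughout, $M_r(S)=M_r\otimes S$ acts on $H^r$, and $E_{ab}$ denotes a scalar matrix unit.

## 2. Small kernels

Let $S\subseteq B(H)$ be an operator system. Let $X\in M_r(S)$ be self-adjoint with kernel $K\ne0$. For $Y\in B(H^r)$ write $Y_K=P_KY|_K$.

**Perturbation.** Let $Y$ be self-adjoint. By Rellich's theorem [Ka, II §6], $X+tY$ has analytic eigenvalues $\nu_i(t)$ with $\nu_i(0)=0$ and analytic orthonormal eigenvectors $\psi^i(t)$, for $1\le i\le\dim K$. The $\psi^i(0)$ form a basis of $K$ consisting of eigenvectors of $Y_K$, with eigenvalues $\nu_i'(0)$. Put
$$X_i(t)=X+tY-\nu_i(t).$$
For small $t>0$, its kernel is spanned by the $\psi^j(t)$ with $\nu_j\equiv\nu_i$. As $t\downarrow0$, this kernel converges to a subspace $K_i$ of the $\nu_i'(0)$-eigenspace of $Y_K$. If $X\ge0$ and $\nu_i$ is the lowest branch for small $t>0$, then $X_i(t)\ge0$ and $\nu_i'(0)$ is the least eigenvalue of $Y_K$.

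**Bordering.** Suppose that $Y=-b^*C^{-1}b$, where $b\in M_{m,r}(S)$ and $C\in M_m(S)$ is positive definite. Then
$$\hat X_i(t)=\begin{pmatrix}X-\nu_i(t)&\sqrt t\,b^*\\ \sqrt t\,b&C\end{pmatrix}\in M_{r+m}(S)\tag{2.1}$$
has Schur complement $X_i(t)$. It is positive when $X_i(t)$ is, and it tends to $X\oplus C$ as $t\downarrow 0$. Its kernel consists of the vectors $(\psi,-\sqrt t\,C^{-1}b\psi)$ with $\psi\in\ker X_i(t)$.

Call $X$ *full* if every nonzero $\psi=(\psi_1,\dots,\psi_r)\in K$ has linearly independent coordinates. Call $X$ *flat* if $Y_K$ is scalar for all $Y\in M_r(S)$. Flatness is the Knill–Laflamme condition from quantum error detection.

Suppose that $X$ is full and flat, and let $V_a:K\to H$ be the coordinate maps. Then
$$V_a^*sV_j=\omega_{aj}(s)1_K\qquad(s\in S)\tag{2.2}$$
for linear functionals $\omega_{aj}$, and the Gram matrix $[\omega_{aj}(1)]$ is positive definite. Hence $[V_1\ \cdots\ V_r]:K^r\to H$ is injective. For every reducing subspace $H'$ of $S$, this gives
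$$r\dim\big(K\cap (H')^r\big)\le\dim H'.\tag{2.3}$$

We need two notions of admissibility for a self-adjoint $X\in M_r(S)$.

- **(u)** $S$ is irreducible and $0\ne u\in H$ is fixed. Then $X$ is *admissible* if $\ker X\not\subseteq(u^\perp)^r$.
- **(+)** $S$ is multiplicity free and a reducing subspace $R$ is fixed. Then $X$ is *admissible* if $X\ge0$ and $0\ne\ker X\subseteq R^r$.

In (+), the inclusion says that $X$ is invertible on $(R^\perp)^r$, so it survives small perturbations within $M_r(S)$.

**Lemma 2.1.** *If $M_r(S)$ contains a full admissible element, then it contains a full, flat, admissible element $X$. Moreover, $M_{r+1}(S)$ contains a full admissible element, unless $r=\dim H$ in case (u) or $\dim\ker X=1$ in case (+).*

*Proof.* Choose a full admissible $X$ whose kernel $K$ has least dimension. Suppose that $Y_K$ is not scalar for some self-adjoint $Y\in M_r(S)$. In case (u), choose $i$ with $\psi^i(0)\notin(u^\perp)^r$. In case (+), choose the lowest branch. For small $t>0$, the matrix $X_i(t)$ is admissible and has a smaller kernel. It is full because its kernel converges to a subspace of $K$. This contradiction shows that $X$ is flat.

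Let $\mathcal B$ be the space of rows $b\in M_{1,r}(S)$ with $\sum_j\omega_{aj}(b_j)=0$ for all $a$. By (2.2), for $b\in\mathcal B$ and $\psi\in K$, the vector $b\psi$ is orthogonal to $\psi_1,\dots,\psi_r$. Since $[\omega_{aj}(1)]$ is invertible, every row over $S$ is a scalar row plus an element of $\mathcal B$. Therefore
$$\mathcal B\psi=0\ \Longrightarrow\ \operatorname{span}\{\psi_1,\dots,\psi_r\}\text{ is invariant under }S.\tag{2.4}$$

We now find $b\in\mathcal B$ and a branch with $\nu_i'(0)<0$ for $Y=-b^*b$.

In case (u) with $r<\dim H$, take a nonzero $\psi\in K$ orthogonal to $K\cap(u^\perp)^r$. By (2.4), some $b\in\mathcal B$ has $b\psi\ne0$. Then $\psi$ is not orthogonal to some $\psi^i(0)$ with $\nu_i'(0)<0$. This $\psi^i(0)$ does not lie in $(u^\perp)^r$.

In case (+) with $\dim K\ge2$, take orthonormal $\psi,\psi'\in K$. If $\mathcal BK=0$, then (2.2) and (2.4) show that $\psi_a\mapsto\psi'_a$ is a unitary intertwiner between two orthogonal reducing subspaces. This is impossible for a multiplicity free system. So we can choose $b\in\mathcal B$ with $bK\ne0$ and take the lowest branch.

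In both cases, (2.1) with $C=1$ is admissible for small $t>0$. Every nonzero $\psi\in K_i$ has $b\psi\ne0$, so $\psi_1,\dots,\psi_r,b\psi$ are linearly independent. By compactness, the same holds on $\ker X_i(t)$ for small $t$. Thus $\hat X_i(t)$ is full. ∎

**Corollary 2.2.**

1. *In case (u), for $1\le c\le\dim H$, there is an admissible $X\in M_c(S)$ with $\dim\ker X\le(\dim H)/c$.*
2. *In case (+), suppose that $M_p(S)$ contains an admissible element, and let $c\ge1$. Then for some $r\le\max(p,c)$ there is a full, flat, admissible $X\in M_r(S)$ such that $r\ge c$ or $\dim\ker X=1$.*

*Proof.* For (1), start from $0\in M_1(S)$, iterate Lemma 2.1, and use (2.3).

For (2), start from an admissible element at the least possible level. It is full. Otherwise, after conjugation by a scalar unitary, some nonzero kernel vector has last coordinate zero, and deleting the last row and column leaves an admissible element. Now iterate Lemma 2.1. ∎

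## 3. Generic inverses at a prime level

For an operator system $S\subseteq B(H)$, let $S^{[r]}$ be the span of the entries of $X^{-1}$, as $X$ ranges over the invertible elements of $M_r(S)$. This is a unital self-adjoint subspace of $C^*(S)$. Since inversion is rational, it is enough to use $X$ near $1$.

**Lemma 3.1.**

1. *$S\cdot S^{[r]}\subseteq S^{[r+1]}$.*
2. *If $X\in M_r(S)$ is self-adjoint, the entries of $P_{\ker X}$ lie in $S^{[r]}$.*
3. *If $X\in M_r(S)$ is invertible, $y\in M_r$ and $f\in S^{[c]}$, the entries of $X^{-1}(y\otimes f)X^{-1}$ lie in $S^{[r+c]}$.*

*Proof.* For (1), invert $\left(\begin{smallmatrix}1&-b\\0&X\end{smallmatrix}\right)$ with $b\in M_{1,r}(S)$. For (2), use $P_{\ker X}=\lim_{\varepsilon\to0}\varepsilon(X+\varepsilon)^{-1}$.

For (3), we may take $y=E_{ij}$ and $f=(C^{-1})_{ab}$ with $C\in M_c(S)$. The upper left corner of
$$\begin{pmatrix}X&\varepsilon E_{ia}\\E_{bj}&C\end{pmatrix}^{-1}$$
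is $(X-\varepsilon\, y\otimes f)^{-1}$. Differentiate at $\varepsilon=0$. ∎

Fix a prime $q$ and a primitive $q$th root of unity $\zeta$. Put
$$F_0=\mathbb C(t_1,t_2)\subset F=\mathbb C((t_1))((t_2)).$$
Let $D_0$ be the central simple $F_0$-algebra generated by $w_1,w_2$ with $w_i^q=t_i$ and $w_2w_1=\zeta w_1w_2$. Put $D=D_0\otimes_{F_0}F$. A basis is given by $w_g=w_1^aw_2^b$, for $g=(a,b)$ with $0\le a,b<q$. We regard $g$ as an element of $(\mathbb Z/q)^2$.

Fix an algebraic closure $\bar F$. We identify $D\otimes_F\bar F$ with $M_q(\bar F)$ by $w_i=t_i^{1/q}W_i$, where $W_1,W_2$ are the complex shift and clock matrices. Put $W_g=W_1^aW_2^b$.

For the rest of this section, $F'\subset\bar F$ is a finite extension of $F$ of degree prime to $q$, and $D'=D\otimes_FF'$. Every $F'$-linear map $T:D'\to D'$ has a unique expression $T(y)=\sum c_{gh}w_gyw_h$. Call the rank of $[c_{gh}]$ the *length* of $T$. It is the least number of terms in an expression $T(y)=\sum_l a_lyb_l$.

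**Lemma 3.2.** *$D'$ is a division algebra. A nonzero linear map $T:D'\to D'$ of length at most $n$ has rank at least $q+1-\sqrt n$.*

*Proof.* The field $F$ has a Henselian valuation with value group $\mathbb Z^2$ and residue field $\mathbb C$. Extend it to $\bar F$; the residue field remains $\mathbb C$. The value group $\Lambda$ of $F'$ contains $\mathbb Z^2$ with index prime to $q$. Hence $g\mapsto g/q+\Lambda$ embeds $(\mathbb Z/q)^2$ in $\mathbb Q^2/\Lambda$.

In an element of $D'$, a nonzero coefficient of $W_g$ has valuation in $g/q+\Lambda$. So every nonzero element has a unique term of least valuation. In a product, the product of these terms cannot cancel. Thus $D'$ has no zero divisors and is a division algebra.

Over $\bar F$, write $T(y)=\sum\gamma_{gh}W_gyW_h$. The matrix $[\gamma_{gh}]$ has rank at most $n$, and a nonzero $\gamma_{gh}$ has valuation in $(g+h)/q+\Lambda$. Divide by a coefficient of least valuation and reduce to the residue field. This increases neither the rank of the map nor the rank of its coefficient matrix. The surviving coefficients all have the same sum $g+h=g_0$, so there is at most one in each row and column. We obtain a map on $M_q(\mathbb C)$ of the form
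$$\bar T(y)=\sum_gf(g)\,W_gyW_g^{-1}W_{g_0},\qquad 1\le|\operatorname{supp}f|\le n.$$

We have $\bar T(W_h)=\hat f(h)W_hW_{g_0}$, where $\hat f$ is the Fourier transform for the symplectic pairing on $(\mathbb Z/q)^2$. Hence $w:=|\operatorname{supp}\hat f|\le\operatorname{rank}T$. We may assume that $w\le q$.

By [Ta], every nonzero function $\phi$ on $\mathbb Z/q$ satisfies $|\operatorname{supp}\phi|+|\operatorname{supp}\hat\phi|\ge q+1$. Regard $\hat f$ as a $q\times q$ array and transform its rows. The result has at least $q+1-w$ nonzero columns, each with at most $w$ nonzero entries. Transforming the columns gives $n\ge|\operatorname{supp}f|\ge(q+1-w)^2$. (Meshulam [Mes] has a sharper form of this last inequality.) ∎

Let $A_1,\dots,A_d$ be a basis of $S$. Since $F$ has infinite transcendence degree over $F_0$, we can choose elements $z_{ig}\in F$ that are algebraically independent over $F_0$. Put
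$$\Omega=\sum_{i,g}z_{ig}w_g\otimes A_i\in D\otimes_{\mathbb C}S .$$
As an element of $M_q(\bar F)\otimes S$, it is *generic*: its $dq^2$ coordinates are algebraically independent over $\mathbb C$. In particular it is invertible. Put $G=\Omega^{-1}\in D\otimes_{\mathbb C}B(H)$.

We write elements of the dual $H^*$ as rows. For $\eta\in F'\otimes H^*$ and $\xi\in F'\otimes H$, we then have $\eta G\xi\in D'$. The next lemma is the key step. It allows $\eta$ and $\xi$ to depend on $\Omega$.

**Lemma 3.3.** *Let $\dim H\le n$. Let $\mathcal U\subseteq H^*$ and $\mathcal V\subseteq H$ be complex subspaces with*
$$\dim\mathcal U+\dim\mathcal V+\sqrt n\le q.$$
*If $\eta\in F'\otimes\mathcal U$ and $\xi\in F'\otimes\mathcal V$ satisfy $\eta G\xi=0$, then $\eta a\xi=0$ for all $a\in S^{[q]}$.*

*Proof.* On the $F_0$-vector space $D_0\otimes S$, consider the homogeneous polynomial maps
$$\Phi_m(Y)=\eta G(YG)^m\xi\in D'.$$
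We claim that they all vanish. Otherwise let $m\ge1$ be least with $\Phi_m\ne0$, and fix $Y$ with $\Phi_m(Y)\ne0$. By Euler's identity, there is an $i$ for which the directional derivative
$$T(y)=d\Phi_m(Y)[y\otimes A_i]=\sum_{j=0}^{m-1}\eta\, G(YG)^j\,(y\otimes A_i)\,G(YG)^{m-1-j}\,\xi$$
is nonzero. This formula defines an $F'$-linear map on $D'$. We bound its length and its rank.

*Length.* Put $G_\varepsilon=\sum_{j\geq0}\varepsilon^jG(YG)^j$, and let $(e_l)$ be an orthonormal basis of $H$. The map
$$y\mapsto\eta G_\varepsilon(y\otimes A_i)G_\varepsilon\xi=\sum_l(\eta G_\varepsilon A_ie_l)\,y\,(e_l^*G_\varepsilon\xi)$$
has length at most $n$ over $F'((\varepsilon))$. Its coefficient of $\varepsilon^{j-1}$ is $d\Phi_j(Y)[y\otimes A_i]$. By the minimality of $m$, its leading term is $\varepsilon^{m-1}T$. The minors of order $n+1$ of its coefficient matrix vanish, hence so do those for $T$. Thus $T$ has length at most $n$.

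*Rank.* Let $y\in D_0$. By algebraic independence, there is an $F_0$-derivation $\partial$ of $F'$ with $\partial\Omega=y\otimes A_i$. Here $\partial$ acts on $D'=D_0\otimes_{F_0}F'$ through the second factor. Then $\partial Y=0$ and $\partial G=-G(y\otimes A_i)G$. Put $M=G(YG)^{m-1}$. Applying $\partial$ to $\eta M\xi=0$ gives
$$T(y)=(\partial\eta)M\xi+\eta M(\partial\xi)\ \in\ (F'\otimes\mathcal U)M\xi+\eta M(F'\otimes\mathcal V).$$
The subspace on the right does not depend on $y$, and $D_0$ spans $D'$. So $\operatorname{rank}T\le\dim\mathcal U+\dim\mathcal V\le q-\sqrt n$.

These two bounds contradict Lemma 3.2, and the claim follows.

Since $F_0$ is infinite, the $\Phi_m$ also vanish on $M_q(\bar F)\otimes S$. Let $X\in M_q(S)$ be invertible and take $Y=\Omega-X$. The rational function $\eta(\Omega-\varepsilon Y)^{-1}\xi$ of $\varepsilon$ has zero Taylor series. Evaluating at $\varepsilon=1$ gives $\eta X^{-1}\xi=0$. ∎

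## 4. Transitivity

**Proposition 4.1.** *Let $S\subseteq B(H)$ be an operator system with $\dim H\le n$. Then $S^{[r]}v=C^*(S)v$ for all $v\in H$ and all $r\ge\lfloor6\sqrt n\rfloor$.*

*Proof.* By Lemma 3.1(1), the spaces $S^{[j]}v$ increase strictly until they reach $C^*(S)v$. This proves the result for $n\le36$. We proceed by induction, and may assume that $n>36$, $\dim H=n$ and $H=C^*(S)v$.

Adjoining $vv^*$ to $S$ does not change the spaces $S^{[j]}v$. Indeed, let $X$ and $X'=X+y\otimes vv^*$ be invertible. The identity
$$X'^{-1}=X^{-1}-X^{-1}(y\otimes vv^*)X'^{-1}$$
shows that $X'^{-1}(\mathbb C^j\otimes v)\subseteq X^{-1}(\mathbb C^j\otimes v)$. Since $v$ is cyclic, we may therefore assume that $S$ is irreducible.

Choose a prime $q$ with $\sqrt{18n}<q<\frac65\sqrt{18n}$, and put $c=\lceil\sqrt n/2\rceil$. Then
$$q+c\le6\sqrt n,\qquad \frac nc+1+\sqrt n\le q,\qquad q-1\ge\lfloor6\sqrt{n/2}\rfloor.\tag{4.1}$$
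It suffices to show that $S^{[q+c]}v=H$. Suppose that some $u\ne0$ is orthogonal to this space.

Let $f\in S^{[c]}$ have rank at most $n/c$. By Lemma 3.1(3), the $q\times q$ matrix $u^*X^{-1}(y\otimes f)X^{-1}v$ vanishes identically in $X$ and $y$. Substitute $X=\Omega$, and write $u^*G=\sum_gw_g\otimes\eta_g$ with $\eta_g\in F\otimes H^*$. Then
$$\sum_gw_g\,y\,(\eta_gfGv)=0\qquad(y\in D),$$
so $\eta_gfGv=0$ for every $g$. By (4.1), Lemma 3.3 applies with $\mathcal U=H^*f$ and $\mathcal V=\mathbb Cv$. It gives $\eta_gfS^{[q]}v=0$, and hence $u^*GfS^{[q]}v=0$. Since $\Omega$ is generic,
$$u^*S^{[q]}fS^{[q]}v=0.\tag{4.2}$$

Take for $f$ the diagonal entries of the kernel projections supplied by Corollary 2.2(1), applied to all nonzero vectors of $H$. These operators are positive, have rank at most $n/c$, and lie in $S^{[c]}$ by Lemma 3.1(2). They have no common null vector, so some finite sum $f_0$ of them is invertible. By (4.2), $S^{[q]}u$ is orthogonal to $f_0S^{[q]}v$. Hence there is $z\in\{u,v\}$ such that $W=S^{[q]}z$ has dimension at most $n/2$.

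Let $T=P_WS|_W$. For $j\le q$ and $X\in M_j(S)$ near $1$, the vectors $X^{-1}(\alpha\otimes z)$, $\alpha\in\mathbb C^j$, lie in $W^j$. They therefore also solve the linear system obtained by compressing $X$ to $W^j$. Consequently $T^{[j]}z=S^{[j]}z$ for $j\le q$. By induction and (4.1),
$$S^{[q-1]}z=T^{[q-1]}z=C^*(T)z\supseteq T^{[q]}z=W.$$
Lemma 3.1(1) now gives $SW\subseteq W$. This contradicts irreducibility. ∎

## 5. Simple spectrum on small subspaces

Let $\mathcal P$ be the Severi–Brauer variety of $D$. Its function field $\mathbb L=F(\mathcal P)$ splits $D$. The following incompressibility property is known from Rost's degree formula [Mer]. We include a proof by the Euler characteristic method of [ELW] and [Ko].

**Lemma 5.1.** *Let $\mathcal Y$ be a projective $F$-scheme of dimension at most $q-2$. If $\mathcal Y$ has a point over a finite extension of $\mathbb L$ of degree prime to $q$, then it has a point over a finite extension of $F$ of degree prime to $q$.*

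*Proof.* We use the following consequence of Riemann–Roch and resolution of singularities [Ko, §4]. Let $\mathcal F$ be a coherent sheaf on a proper scheme of dimension $r$ over a field of characteristic zero. Then $\mu_r\chi(\mathcal F)$ is the degree of a zero-cycle, where the Todd denominator $\mu_r$ has no prime factor larger than $r+1$.

Suppose that every closed point of $\mathcal Y$ has degree divisible by $q$. Then $q$ divides $\chi(\mathcal F)$ for every coherent sheaf $\mathcal F$ on $\mathcal Y$.

The closure of the given point in $\mathcal P\times\mathcal Y$ is an integral projective variety $\mathcal X$. It is generically finite over $\mathcal P$, of degree $\delta$ prime to $q$. Pulling back from $\mathcal P_{\bar F}=\mathbb P^{q-1}$, put
$$h(j)=\chi(\mathcal X_{\bar F},\mathcal O(-j)).$$
This is a polynomial with leading term $\delta(-j)^{q-1}/(q-1)!$. The Leray spectral sequence for $\mathcal X\to\mathcal Y$ shows that $q$ divides $h(0)$.

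The tautological bundle $J$ of right ideals on $\mathcal P$ becomes $\mathcal O(-1)^{\oplus q}$ over $\bar F$. The groups $H^i(\mathcal X,J^{\otimes j})$ are modules over $D^{\otimes j}$. For $0<j<q$, this algebra has degree $q^j$ and index $q$, so its modules have dimension divisible by $q^{j+1}$. Since $\chi(\mathcal X,J^{\otimes j})=q^jh(j)$, it follows that $q$ divides $h(j)$.

Thus $q$ divides $h(0),\dots,h(q-1)$. It therefore divides the $(q-1)$st difference of $h$, which is $\pm\delta$. This is a contradiction. ∎

**Proposition 5.2.** *Let $S$ be multiplicity free with $\dim H_l\le n$. Let $L=\bigoplus_l L_l$, where $L_l\subseteq H_l$ and $\dim L_l\le\sqrt n$. For every prime $q\ge6\sqrt{2n}$, there is a positive definite $C\in M_q(S)$ such that $P_L(C^{-1})_{11}|_L$ has no repeated eigenvalue.*

*Proof.* It suffices to avoid repeated eigenvalues on each $L_l+L_{l'}$. These are finitely many Zariski open conditions on $C$, and the positive definite elements are Zariski dense in $M_q(S)$. So it suffices to meet each condition separately with some invertible $C$.

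By restricting $S$, we may therefore assume that there are at most two summands. Then $\dim H\le2n$, and $\mu=\dim L$ satisfies
$$2\mu+\sqrt{2n}\le q.\tag{5.1}$$
Regard $\mathcal E=\bigoplus_l B(L_l)$ as a subspace of $C^*(S)$. For $\rho\in\mathcal E$, write $\langle\rho,G\rangle=(\mathrm{id}\otimes\operatorname{tr})((1\otimes\rho)G)$, and extend this notation to other fields and matrices. Let $\mathcal Y\subseteq\mathbb P(F\otimes\mathcal E)$ be the closed subscheme defined by
$$\operatorname{rank}\rho_l\le1\ \text{ for each }l,\qquad \operatorname{Nrd}\langle\rho,G\rangle=0,$$
where $\operatorname{Nrd}$ is the reduced norm of $D$. The rank conditions give $\dim\mathcal Y\le2\mu-2\le q-2$.

*Step 1: $\mathcal Y$ has no point over an extension $F'/F$ of degree prime to $q$.*

Such a point has the form $\rho=\bigoplus_l\xi_l\eta_l\ne0$. Put $\xi=\bigoplus_l\xi_l$ and $\eta=\bigoplus_l\eta_l$. Since $G$ is block diagonal, $\langle\rho,G\rangle=\eta G\xi$. This element of the division algebra $D'$ has reduced norm zero, so it is zero. By (5.1) and Lemma 3.3, $\eta S^{[q]}\xi=0$.

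For complex vectors, Proposition 4.1 shows that $\eta S^{[q]}\xi=0$ implies $\eta C^*(S)\xi=0$. By the Nullstellensatz, the implication holds over every extension of $\mathbb C$. Hence $\operatorname{tr}(\rho a)=0$ for all $a\in\bigoplus_l B(H_l)$. This forces $\rho=0$, a contradiction.

By Lemma 5.1, $\mathcal Y$ has no point over an extension of $\mathbb L$ of degree less than $q$.

*Step 2: there is a splitting $\iota:D\otimes_F\mathbb L\to M_q(\mathbb L)$ for which $\iota(\Omega)$ is generic.*

Start with any splitting $\iota$. Since $\mathbb L$ has infinite transcendence degree over $\mathbb C$, we can choose $g\in GL_q(\mathbb L)$ with entries algebraically independent over the field generated by $\mathbb C$ and the coordinates of $\iota(\Omega)$. A complex polynomial that vanishes at $g\iota(\Omega)g^{-1}$ then vanishes on the whole conjugacy orbit over $\bar{\mathbb L}$. By the Skolem–Noether theorem, this orbit contains the generic point $\Omega\in M_q(\bar F)\otimes S$ of Section 3. So the polynomial is zero. Replace $\iota$ by its conjugate under $g$.

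*Step 3: a repeated eigenvalue gives a point of $\mathcal Y$.*

Let $X=\iota(\Omega)$, and let $\mathbb K\subseteq\mathbb L$ be the purely transcendental extension of $\mathbb C$ generated by its coordinates. If the proposition fails, then
$$\Sigma=P_L(X^{-1})_{11}|_L\in\mathbb K\otimes\mathcal E$$
has a repeated eigenvalue $\lambda$, of degree at most $\mu<q$ over $\mathbb K$.

The matrix $\Sigma$ is diagonalizable over $\bar{\mathbb K}$. Indeed, the squarefree part of its characteristic polynomial annihilates it at a Zariski dense set of self-adjoint specializations of $X$, and hence identically.

Let $\Pi=\bigoplus_l\Pi_l$ be the spectral idempotent for $\lambda$, which is defined over $\mathbb K(\lambda)$. If some $\Pi_l$ has rank at least two, choose a rank-one nilpotent $\rho=\Pi_l\rho\Pi_l$ over $\mathbb K(\lambda)$. Otherwise $\Pi_1$ and $\Pi_2$ have rank one, and we put $\rho=\Pi_1\oplus(-\Pi_2)$. In both cases
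$$0\ne\rho=\Pi\rho\Pi,\qquad\operatorname{tr}\rho=0,\qquad\operatorname{rank}\rho_l\le1 .$$

Let $\partial$ be a $\mathbb C$-derivation of $\mathbb K(\lambda)$. Differentiating $(\Sigma-\lambda)\Pi=0$ and multiplying on the left by $\Pi$ gives $\Pi(\partial\Sigma)\Pi=(\partial\lambda)\Pi$. Hence $\operatorname{tr}(\rho\,\partial\Sigma)=0$.

For each $a$, there is such a derivation with $\partial X=-X(E_{1a}\otimes1)$, because the right side lies in $M_q(\mathbb K)\otimes S$. It satisfies $\partial(X^{-1})=(E_{1a}\otimes1)X^{-1}$. We conclude that
$$\operatorname{tr}\big(\rho\,(X^{-1})_{a1}\big)=0\qquad(1\le a\le q).$$
Thus the first column of $\langle\rho,X^{-1}\rangle$ vanishes, and so does its determinant $\operatorname{Nrd}\langle\rho,G\rangle$. So $\rho$ is a point of $\mathcal Y$ over $\mathbb L(\lambda)$, which has degree less than $q$ over $\mathbb L$. This contradicts the conclusion of Step 1. ∎

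## 6. The upper bounds

**Proof of Theorem D.** Put $c=\lceil\sqrt n\rceil$. Choose a prime $q\ge6\sqrt{2n}$ with $q+c\le12\sqrt n$. For $n\ge9$, Nagura's theorem provides one. For $n=1,\dots,8$, take $q=11,13,17,17,19,23,23,29$, respectively.

Corollary 2.2(2) gives a full, flat, admissible $X\in M_r(S)$ with $r\le p-1+c$. If its kernel $K$ is one-dimensional, take its direct sum with an identity matrix to reach level $k$.

Otherwise $r\ge c$. By (2.3), $L=V_1K$ is a direct sum of subspaces $L_l\subseteq H_l$ of dimension at most $\sqrt n$. By (2.2), $V_1$ is a positive multiple of an isometry.

Take $C$ from Proposition 5.2, and put $b=E_{11}\otimes1\in M_{q,r}(S)$. For $Y=-b^*C^{-1}b$, the operator
$$Y_K=-V_1^*(C^{-1})_{11}V_1$$
has no repeated eigenvalue. For the lowest branch and small $t>0$, the matrix (2.1) is therefore admissible and has a one-dimensional kernel. Its level is $r+q\le k$, and a direct sum with an identity matrix finishes the proof. ∎

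**Proof of Theorem A.** (1) The hypothesis passes to lower levels. Applying it to $x-\lambda$ shows that $\mathbf\Gamma(x)$ and $\tilde{\mathbf\Gamma}(x)$ have the same least eigenvalue for every self-adjoint $x$ of level at most $k$.

Choose one block $\pi_l:Z\to B(H_l)$ from each unitary equivalence class occurring in either sequence. Put $\pi=\bigoplus_l\pi_l$. By Schur's lemma and the double commutant theorem, $S=\pi(Z)$ is multiplicity free.

Let $\Gamma_j$ be separated at level $p$. Adding a scalar to a separating element gives a self-adjoint $x_0\in M_p(Z)$ such that $\Gamma_j(x_0)$ is positive and singular, while $\Gamma_i(x_0)$ is positive definite for $i\ne j$. Then $\pi(x_0)\ge0$. Let $R$ be the sum of those $H_l$ for which $\pi_l(x_0)$ is singular.

Theorem D gives a self-adjoint $x\in M_k(Z)$ such that $\pi(x)\ge0$, exactly one $\pi_l(x)$ is singular, and $H_l\subseteq R$ for this $l$. Since $\mathbf\Gamma(x)$ and $\tilde{\mathbf\Gamma}(x)$ have the same least eigenvalue, the class of $\pi_l$ occurs in both sequences. The only block of $\mathbf\Gamma$ that is singular at $x_0$ is $\Gamma_j$. Hence $\Gamma_j$ is unitarily equivalent to $\pi_l$, and so to a block of $\tilde{\mathbf\Gamma}$.

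(2) A $k$-order isomorphism $\varphi$ determines a unital $*$-automorphism $\alpha$ of $Z$ with $\varphi\circ\mathbf\Gamma=\tilde{\mathbf\Gamma}\circ\alpha$. By (1), there are indices $\sigma(j)$ and unitaries $U_j$ with
$$\tilde\Gamma_{\sigma(j)}(\alpha(z))=U_j\Gamma_j(z)U_j^*\qquad(z\in Z).$$
Separated blocks are pairwise inequivalent, so $\sigma$ is injective. The sequences have the same length, so $\sigma$ is a permutation. Conversely, equivalent sequences plainly give completely order isomorphic systems. ∎

**Proof of Corollary C.** (1) Let $Z$ have basis $1,z_i,z_i^*$. Send $z_i$ to $A_i$ and to $B_i$, respectively, and decompose the second map into blocks. We check that either hypothesis determines the positive cone at level $k$.

For matrix ranges, an element of $M_k(M_n)$ is positive exactly when its entrywise images under all unital completely positive maps $M_n\to M_k$ are positive. For norms, every self-adjoint element of $M_k(Z)$ is the real part of some $X_0\otimes1+\sum X_i\otimes z_i$, and
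$$\lambda_{\max}(\operatorname{Re}T)=\lim_{t\downarrow0}\frac{\|1+tT\|-1}{t}.$$
By Theorem A(1) with $p=1$, $A$ is unitarily equivalent to a direct summand of $B$. Their sizes agree, so they are unitarily equivalent.

(2) We may assume that $A\ne0$, interchanging $A$ and $B$ if necessary. Consider the sequences given by $(A,0)$ and $(B,0)$, where $0$ is the $1\times1$ zero tuple. The first has the positive cone
$$X_0\ge0,\qquad X_0\otimes1+\sum X_i\otimes A_i\ge0.$$
By congruence and closure, this cone at level $k$ is determined by $\mathcal D_A(k)$. So the two cones agree. The block $A$ is separated at level $1$, and Theorem A(1) applies.

Optimality is proved in the next section. ∎

## 7. The lower bounds

The upper bound in Theorem B is Theorem A. We prove the two lower bounds separately.

### The term $\sqrt n$

Let $m\ge2$. Put $a=\operatorname{diag}(1,\dots,m)$, and let $b$ be the all-ones matrix plus $E_{11}$. Let $Z\subseteq M_m$ be a $d$-dimensional operator system containing $a$ and $b$. For $0<\theta<1$, put
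$$\rho_1=\theta,\qquad\rho_2=\dots=\rho_m=\frac{1-\theta}{m-1},\qquad v=\sum_i\sqrt{\rho_i}\,e_i\otimes e_i .$$
Let $\Gamma_\theta(z)$ be the compression of $z\otimes1_m$ to $v^\perp$, a space of dimension $m^2-1$.

*The map $\Gamma_\theta$ is an $(m-1)$-order isomorphism onto its range.* Let $r<m$, and let $x\in M_r(Z)$ be self-adjoint. The lowest eigenspace of $x\otimes1_m$ has dimension at least $m$, while $\mathbb C^r\otimes v^\perp$ has codimension $r$. These spaces intersect nontrivially, so $x$ and $\Gamma_\theta(x)$ have the same least eigenvalue.

*The range is irreducible.* Write $v^\perp=\Delta\oplus\bigoplus_iQ_i$, where
$$\Delta=\operatorname{span}\{e_i\otimes e_i\}\ominus\mathbb Cv,\qquad Q_i=\operatorname{span}\{e_i\otimes e_j:j\ne i\}.$$
The operator $\Gamma_\theta(a)$ acts on $Q_i$ as the integer $i$. Its eigenvalues on $\Delta$ are the roots of $\sum_i\rho_i/(i-\lambda)=0$, one in each interval $(i,i+1)$ for $1\le i<m$. They are simple, with eigenvectors
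$$\psi_\lambda=\sum_i\frac{\sqrt{\rho_i}}{i-\lambda}\,e_i\otimes e_i .$$
For distinct roots $\lambda,\lambda'$,
$$\langle\Gamma_\theta(b)\psi_\lambda,\psi_{\lambda'}\rangle=\frac{\theta}{(1-\lambda)(1-\lambda')}\ne0.$$
Hence, for any reducing subspace, either it or its orthogonal complement contains $\Delta$.

For $\sum_jc_je_j\otimes e_j\in\Delta$, the $Q_i$-component of its image under $\Gamma_\theta(b)$ is $\sum_{j\ne i}c_je_i\otimes e_j$. These vectors fill $Q_i$, which is a spectral subspace of $\Gamma_\theta(a)$. So a reducing subspace containing $\Delta$ is all of $v^\perp$.

*Each isomorphism class occurs for at most two values of $\theta$.* Consider the functional
$$\tau_\theta(z)=\operatorname{tr}\Gamma_\theta(z)=m\operatorname{tr}z-\sum_i\rho_iz_{ii}.$$
It is affine in $\theta$, and evaluation at $b$ shows that it is not constant in $\theta$.

Suppose that $\Gamma_\theta(Z)$ and $\Gamma_{\theta'}(Z)$ are completely order isomorphic. By Arveson's theorem, the isomorphism is a unitary conjugation. So $\tau_\theta=\tau_{\theta'}\circ\alpha$ for a unital order automorphism $\alpha$ of $Z$. These automorphisms form a compact group, so they preserve some Hilbert space norm on the dual of $Z$. Thus $\|\tau_\theta\|^2=\|\tau_{\theta'}\|^2$, and a nonconstant quadratic polynomial takes each value at most twice.

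This proves the second assertion of Theorem B. Taking $m=\lfloor\sqrt{n+1}\rfloor$ gives $\kappa(n,p)\ge m$; this bound is trivial when $m=1$.

The same examples prove optimality in Corollary C. The irreducible matrices $\Gamma_\theta(a+\sqrt{-1}\,b)$ have distinct traces. They have the same matrix ranges $W_k$ for $k<m$, and the same norms in Corollary C(1) for $2k<m$. The pairs $(\Gamma_\theta(a),\Gamma_\theta(b))$ have the same sets $\mathcal D(k)$ for $k<m$.

For Theorem D, take the multiplicity free system $(\Gamma_\theta\oplus\Gamma_{\theta'})(Z)$ with $\theta\ne\theta'$. Below level $m$, each of its singular positive elements has a kernel of dimension at least two.

### The term $p$

Let $2\le p\le n$ and $p-1<\theta<p$. On $Z=M_n$, consider the unital bijection
$$\Psi_\theta(z)=\frac{\theta\operatorname{tr}(z)1-z}{\theta n-1}.$$
For $1\le r\le n$, this map is $r$-positive exactly when $\theta\ge r$ ([C], [To]). Put $\mathbf\Gamma^\theta=(\mathrm{id},\Psi_\theta)$.

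The block $\Psi_\theta$ is separated at level $p$ and at no lower level. The block $\mathrm{id}$ is separated at level $1$ by $E_{11}-\varepsilon$ for small $\varepsilon>0$, since $\Psi_\theta(E_{11})$ is positive definite. So $\mathbf\Gamma^\theta$ is a parameterizing sequence with $p(\mathbf\Gamma^\theta)=p$. All the systems $S_{\mathbf\Gamma^\theta}$ are $(p-1)$-order isomorphic to $M_n$.

An equivalence between $\mathbf\Gamma^\theta$ and $\mathbf\Gamma^{\theta'}$ must match the identity blocks, because only these are separated at level $1$. Its automorphism of $Z$ is therefore a unitary conjugation. On traceless matrices, $\Psi_\theta$ multiplies the Hilbert–Schmidt norm by $1/(\theta n-1)$, so $\theta=\theta'$. Hence $\kappa(n,p)\ge p$, which completes the proof of Theorem B. ∎
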